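\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\rv}{{\mathrm v}}
\newcommand{\rh}{{\mathrm h}}
\newcommand{\rc}{{\mathrm c}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Disordered Lieb-Schultz-Mattis Theorem]{A Lieb-Schultz-Mattis Theorem for\\ Disordered Quantum Magnets in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

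\begin{abstract}
We study $SU(2)$-invariant quantum spin systems with half-odd-integer spin per unit cell and i.i.d.\ couplings. Kimchi, Nahum and Senthil conjectured that in two dimensions such a system cannot keep a spin gap unless it is topologically ordered. We prove this for generic disorder, that is, disorder which can perturb every symmetric coupling, however weakly. If a single Hamiltonian in the interior of the support of the disorder has a rotation-invariant invertible ground state, such as a valence-bond solid, then almost surely no ground state has a spin gap. In one dimension no hypothesis on the ground state is needed. Singlet excitations may be gapless and ground states may be degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The Lieb-Schultz-Mattis theorem is one of the few facts about quantum magnets that do not depend on details of the interaction. For a system which is invariant under spin rotations and lattice translations, and has half-odd-integer spin per unit cell, it excludes a unique gapped ground state \cite{LSM,AL,Osh,Has,NS}. It does not exclude a gap to the excitations that carry spin. Such a \emph{spin gap} is familiar from two kinds of states. In a valence-bond solid the spins pair into singlets, in a pattern which breaks translation invariance. In a gapped spin liquid no symmetry is broken, and the state is topologically ordered.

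In a disordered magnet translation invariance holds only in distribution. One might expect the singlets to adapt to the random couplings and form a spin-gapped ``valence-bond glass''. Kimchi, Nahum and Senthil \cite{KNS} argued that in two dimensions this does not happen, because defects carrying spin $1/2$ are always nucleated. This led them to conjecture Lieb-Schultz-Mattis type restrictions for disordered magnets. The restriction studied here says that \emph{without topological order, the spin gap of a disordered two-dimensional magnet with spin $1/2$ per unit cell must vanish}. Their conjectures are phrased in physical terms and are supported by an argument for chains. Later work is reviewed in Section~\ref{sec:prior}. We know of no earlier proof in two dimensions.

The usual proofs of the clean theorem use the translation operator and a gap to all excitations. Neither is available here. A sample has no spatial symmetry, and rearrangements of singlets may cost arbitrarily little energy even when the spin gap is large.

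We interpret the absence of topological order as \emph{invertibility} of a ground state (Definition~\ref{def:inv}). We call the disorder \emph{generic} if its support contains a ball, however small, of symmetric interactions. Our main results are the following.

(i) In two dimensions, suppose that one Hamiltonian in the interior of the support has a rotation-invariant invertible ground state. Then almost surely no ground state has a spin gap. In particular, weak generic disorder closes the spin gap of every valence-bond solid. In one dimension the spin gap vanishes with no further hypothesis. This is Theorem~\ref{thm:main}.

(ii) The reason is deterministic. Cutting the given Hamiltonian along the coordinate axes, shifting the pieces, and adding an arbitrarily small symmetric perturbation makes the spin gap as small as we please. This is Theorem~\ref{thm:det}.

The proof rests on the picture, due to Levin and Senthil \cite{LS}, that a junction of valence-bond domains carries spin $1/2$. We insert a column of spins, a row of spins, or both, into the given state. Each insertion creates a domain wall. The count $(m+1)(n+1)-(m+1)n-m(n+1)+mn=1$ suggests that the crossing of the two walls holds one unpaired spin.

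Two things must be shown to turn this into a proof, and they are the new parts of the argument. First, a small perturbation fixes the state away from the walls, whatever happens on them (Section~\ref{sec:bulk}). Second, a spin gap forces each wall to have a local order parameter, which a still smaller perturbation fixes as well (Section~\ref{sec:walls}). We never determine the state on a wall. The method gives no rate for the closing of the gap, and it does not treat disorder confined to nearest-neighbor bonds. These limitations are discussed in Section~\ref{sec:conc}.

\section{Spin Gaps in Disordered Systems}

In this section we introduce the models, recall what is known about them, and state the main theorem. We then reduce it to a deterministic statement, whose proof occupies the next two sections.

\subsection{The Models}

Let $d\in\{1,2\}$. We use the maximum norm on $\Z^d$ and write $B(x,r)$ for closed balls. Each site carries a copy of one finite-dimensional unitary representation of $SU(2)$ in which $-1$ acts as $-1$. After grouping the sites of a unit cell, this covers every lattice with an odd number of spins $1/2$ per cell. If $S_x$ denotes the third spin component at $x$, then
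\begin{equation}\label{eq:half}
e^{2\pi i S_x}=-1 .
\end{equation}

Let $\cA$ be the quasi-local algebra, $\cA_X$ the subalgebra of a set $X$, and $E_X$ the tracial conditional expectation onto $\cA_X$. Translations are denoted by $T_x$ and spin rotations by $\gamma_g$. We put $\cG(A)=\int_{SU(2)}\gamma_g(A)\,dg$. The word \emph{invariant}, without qualification, refers to spin rotations. Set
\[
\|A\|_{k,x}=\|A\|+\sup_{r\ge0}\,(1+r)^k\|A-E_{B(x,r)}(A)\| .
\]
An observable is \emph{almost local} if these norms are finite for all $k$. A family $(A_i)$ with centers $x_i$ is \emph{uniformly almost local} if $\sup_i\|A_i\|_{k,x_i}<\infty$ for all $k$.

Fix any $\kappa\ge3$. Let $\cV$ be the closure, in the norm $\|\cdot\|_{\kappa,0}$, of the local invariant self-adjoint observables. A bounded configuration $\xi:\Z^d\to\cV$ defines the formal Hamiltonian
\[
H(\xi)=\sum_{x\in\Z^d}T_x(\xi_x).
\]
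For local $A$ the series defining $[H(\xi),A]$ converges absolutely.

\begin{definition}\label{def:gap}
A state $\varphi$ is a \emph{ground state} of $H$ if $\varphi(A^*[H,A])\ge0$ for all local $A$. It has \emph{spin gap} $\Delta>0$ if in addition
\begin{equation}\label{eq:gap}
\varphi(A^*[H,A])\ge\Delta\,\varphi(A^*A)\qquad\text{for all local $A$ with }\cG(A)=0 .
\end{equation}
\end{definition}

Thus $\Delta$ is a lower bound for the energy of excitations without a singlet component. Nothing is required of singlet excitations.

\begin{definition}\label{def:inv}
A state $\psi$ on $\cA$ is \emph{invertible} if there are an auxiliary spin system $\cA'$ on $\Z^d$ of fixed finite site dimension, a state $\psi'$ on $\cA'$, and an automorphism $\alpha$ of $\cA\otimes\cA'$, such that $(\psi\otimes\psi')\circ\alpha$ is a pure product state and
\[
\sup\big\{\|\alpha^{\pm1}(A)\|_{k,x}:\ x\in\Z^d,\ A\in\cA_x\otimes\cA'_x,\ \|A\|\le1\big\}<\infty\quad\text{for all }k .
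\]
\end{definition}

This is a slight widening of the usual notion, which goes back to Kitaev; see \cite{KS20}. No symmetry or periodicity is required of $\alpha$. Every product of singlets on clusters of bounded diameter is invertible. So is every image of such a state under a finite-depth circuit or a quasi-adiabatic evolution.

Our assumption on the disorder is:

\medskip
\noindent\textbf{(A)} The $\xi_x$ are i.i.d., and the support $\Sigma\subset\cV$ of their distribution is bounded and has non-empty interior.
\medskip

For example, let $\xi_x=h+v_x$, where $h$ is a given finite-range interaction. Choose a random range $r$, and then choose $v_x$ uniformly in the $\varepsilon$-ball of $\cV\cap\cA_{B(0,r)}$. Assumption (A) holds if every range has positive probability. These probabilities may decay arbitrarily fast, and $\varepsilon$ may be arbitrarily small. Some genericity is necessary: the clean Majumdar-Ghosh chain has dimer ground states and a gap \cite{AKLT}.

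\subsection{Earlier Results}\label{sec:prior}

For chains, Aizenman, Goldstein and Lebowitz \cite{AGoL} showed that bounded charge fluctuations at fractional density force translation symmetry to break. The one-dimensional argument of \cite{KNS} gives a related restriction on averaged spin correlations. Ma and Wang \cite{MW} placed the question in a general theory of average anomalies. Yi and Wang \cite{YW} recently proved a Lieb-Schultz-Mattis constraint for ``nearly gapped'' ensembles of chains. Predictions for correlations in any dimension are made in \cite{PSMW}, where they are described as unproved. A review is given in \cite{ZC}.

The quantum Imry-Ma theorem of Aizenman, Greenblatt and Lebowitz \cite{AGrL} rounds first-order transitions in $d\le2$. It is the natural tool for showing that disorder destroys long-range valence-bond order. It does not exclude a spin-gapped valence-bond glass.

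\subsection{Absence of a Spin Gap}

Call a configuration $\xi^*$ \emph{regular} if $\sup_x\|\xi^*_x\|_{k,0}<\infty$ for all $k$ and $\inf_x\dist(\xi_x^*,\cV\setminus\Sigma)>0$. In the example above, the clean configuration $\xi^*_x\equiv h$ is regular.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}.
\begin{enumerate}
\item[(a)] Let $d=2$. Suppose that $H(\xi^*)$ has an invariant invertible ground state for some regular $\xi^*$. Then, almost surely, no ground state of $H(\xi)$ has a spin gap.
\item[(b)] Let $d=2$. Either almost surely no ground state of $H(\xi)$ has a spin gap, or almost surely no invariant ground state of $H(\xi)$ is invertible.
\item[(c)] Let $d=1$. Then, almost surely, no ground state of $H(\xi)$ has a spin gap.
\end{enumerate}
\end{theorem}

We add two comments. First, the hypothesis of (a) concerns a single ground state of a single Hamiltonian. That state need not be unique, gapped or periodic. Typical samples may have rare regions with arbitrarily complicated entanglement.

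Second, the conclusion carries over to finite volumes. Let $H_L$ be an invariant Hamiltonian on $[-L,L)^d$ with $[H_L,A]\to[H(\xi),A]$ for all local $A$, for instance with free or periodic boundary conditions. Let $\Delta_L$ be the lowest energy at non-zero total spin minus the ground state energy. If $\Delta_L\ge\Delta>0$, the ground states of $H_L$ are singlets. An observable with $\cG(A)=0$ maps them into the orthogonal complement of the singlets, so they satisfy \eqref{eq:gap} for $H_L$. This passes to weak-$*$ limits. Hence $\Delta_L\to0$ almost surely in cases (a) and (c).

\begin{theorem}\label{thm:det}
Let $\xi^*:\Z^d\to\cV$ satisfy $\sup_x\|\xi^*_x\|_{k,0}<\infty$ for all $k$. If $d=2$, assume that $H(\xi^*)$ has an invariant invertible ground state $\psi$. For all $\varepsilon,\Delta>0$ there is a configuration $\xi$ such that every $\xi_x$ lies within distance $\varepsilon$ of the set $\{\xi^*_y:y\in\Z^d\}$, and no ground state of $H(\xi)$ has spin gap $\Delta$.
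\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:det}]
If uniformly bounded configurations $\xi^{(n)}$ converge to $\xi$ at every site, then $[H(\xi^{(n)}),A]\to[H(\xi),A]$ in norm for local $A$. Both inequalities of Definition~\ref{def:gap} therefore pass to weak-$*$ limits of states. Thus the set $\mathcal C_\Delta\subset\Sigma^{\Z^d}$ of configurations which have a ground state with spin gap $\Delta$ is closed in the product topology. It is also translation invariant.

By independence and the separability of $\Sigma$, the translates of almost every $\xi$ are dense in $\Sigma^{\Z^d}$. In case (a), Theorem~\ref{thm:det} shows that $\mathcal C_\Delta\ne\Sigma^{\Z^d}$ for every $\Delta>0$. So no $\xi$ with dense orbit belongs to any $\mathcal C_\Delta$. The interior of $\Sigma$ contains a local observable, and hence there is a constant regular configuration $\xi^\circ$. Using $\xi^\circ$, the same argument proves (c).

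For (b), suppose that some $\xi$ with dense orbit has an invariant invertible ground state $\psi$. Choose translates of $\xi$ converging to $\xi^\circ$, and translate $\psi,\psi',\alpha$ accordingly. Sets bounded in $\|\cdot\|_{1,x}$ are precompact in norm. Along a subsequence, therefore, the states converge weak-$*$ and the translates of $\alpha^{\pm1}$ converge pointwise in norm. The limit maps are mutually inverse and obey the same bounds. A limit of pure product states is a pure product state. Hence $H(\xi^\circ)$ has an invariant invertible ground state, and (a) applies.
\end{proof}

For a prescribed value of the gap, disorder of bounded range suffices.

\begin{corollary}\label{cor:range}
Let $\xi^*_x\equiv h$ be local and satisfy the hypothesis of Theorem~\ref{thm:det}. For all $\varepsilon,\Delta>0$ there is an $r<\infty$ with the following property. If the $\xi_x$ are i.i.d., and their support is bounded and contains the closed $\varepsilon$-ball around $h$ in $\cV\cap\cA_{B(0,r)}$, then almost surely no ground state of $H(\xi)$ has spin gap $\Delta$.
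\end{corollary}

\begin{proof}
Take the configuration of Theorem~\ref{thm:det} and apply $E_{B(0,r)}$ to each entry. This does not increase $\|\xi_x-h\|_{\kappa,0}$ once $h\in\cA_{B(0,r)}$, and the truncations converge at every site as $r\to\infty$. By closedness, for large $r$ the truncated configuration has no ground state with spin gap $\Delta$. Conclude with dense orbits as above.
\end{proof}

\section{Pinning an Invertible State}\label{sec:bulk}

We now begin the proof of Theorem~\ref{thm:det}. Until Section~\ref{sec:1d} we take $d=2$. Arguing by contradiction, we assume:

\medskip
\noindent\textbf{(H)} $H(\xi)$ has a ground state with spin gap $\Delta$ whenever every $\xi_x$ lies within distance $\varepsilon$ of $\{\xi_y^*\}$.
\medskip

In this section we construct Hamiltonians with domain walls to which (H) applies. We then show that their ground states are close to $\psi$ away from the walls. The symbol $O(s^{-\infty})$ denotes a quantity bounded by $C_k(1+s)^{-k}$ for every $k$.

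\subsection{General Facts on Ground States}

Let $H=\sum_xh_x$, with $(h_x)$ self-adjoint and uniformly almost local. Then $[H,A]$ is defined for almost local $A$. The inequalities of Definition~\ref{def:gap} extend to such $A$, by approximation with $E_{B(x,r)}(A)$.

We use Lieb-Robinson bounds in the following form; see \cite[Section 3]{NSY}, applied with the decay function $(1+r)^{-k}$ for each $k$. The derivation $i[H,\cdot\,]$ generates a strongly continuous group of automorphisms $\tau_t$. For $|t|\le t_0$, these map uniformly almost local families to uniformly almost local families. The resulting bounds depend only on $t_0$ and on the bounds for $(h_x)$ and for the given family.

\begin{lemma}\label{lem:face}
Let the $h_x$ also be invariant. Every ground state with spin gap $\Delta$ is invariant. If there is such a state, then there is a pure one.
\end{lemma}

\begin{proof}
The almost local observables form a dense $\tau$-invariant subspace of the domain of the generator, hence a core. So the inequalities of Definition~\ref{def:gap} hold on the whole domain. A ground state is $\tau$-invariant, and its GNS Hamiltonian satisfies $\mathsf H\ge0$ and $\mathsf H\Omega=0$ \cite[Proposition 5.3.19]{BR}.

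For $f\in C_c^\infty(\mathbb R)$ put $A_f=\int\hat f(t)\tau_t(A)\,dt$, normalized so that $A_f\Omega=f(\mathsf H)A\Omega$. If $\cG(A)=0$, then $\cG(A_f)=0$. Therefore \eqref{eq:gap} holds if and only if the spectral measure of $A\Omega$ is supported in $[\Delta,\infty)$ whenever $\cG(A)=0$. In that case $A\Omega\perp\Omega$, which proves invariance.

The spectral condition says that $\varphi(A_f^*A_f)=0$ whenever $\cG(A)=0$ and $\operatorname{supp}f\subset(-\infty,\Delta)$. The ground state property has the same form, with arbitrary $A$ and with $0$ in place of $\Delta$ \cite[Proposition 5.3.19]{BR}. Conditions of the form $\varphi(B^*B)=0$ define a closed face of the state space. A non-empty closed face contains a pure state.
\end{proof}

\subsection{Inserting a Row and a Column}

Choose $\cA',\psi',\alpha$ for $\psi$ as in Definition~\ref{def:inv}, and let $SU(2)$ act trivially on $\cA'$. Put
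\[
\Psi=\psi\otimes\psi',\qquad \cB_x=\alpha(\cA_x\otimes\cA'_x),\qquad \cP=\cG\circ(\mathrm{id}\otimes\psi').
\]
The $\cB_x$ define a second tensor product structure, in which $\Psi$ is a pure product state. Let $P_x\in\cB_x$ be the projection of corank one with $\Psi(P_x)=0$. The observables $V_x=\cP(P_x)\in\cA$ are non-negative, invariant and uniformly almost local, and $\psi(V_x)=0$. Fix $\lambda>0$ so small that the couplings
\[
\eta_x=\xi_x^*+\lambda\,T_{-x}(V_x)
\]
satisfy $\|\eta_x-\xi_x^*\|_{\kappa,0}<\varepsilon$ for all $x$.

Let $D_\rv$ and $D_\rh$ be the vertical and horizontal axes of $\Z^2$, and let $D_\rc=D_\rv\cup D_\rh$. Write $\rho_\sharp(x)=\dist(x,D_\sharp)$. We consider the four lattices
\[
\Gamma_0=\Z^2\setminus D_\rc,\qquad\Gamma_\rv=\Z^2\setminus D_\rh,\qquad\Gamma_\rh=\Z^2\setminus D_\rv,\qquad\Gamma_\rc=\Z^2 .
\]
Each is identified with $\Z^2$ by a map $\pi_\sharp$ which closes up the missing axes. Thus $\Gamma_\rv$ is $\Gamma_0$ with a column inserted, and $\Gamma_\rh$ is $\Gamma_0$ with a row inserted. The lattice $\Gamma_\rc$ contains the column, the row, and one further site, the origin.

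From now on $\cA',\cB_x,P_x,V_x,\Psi$ and the terms $h_x^*$ of $H(\xi^*)$ are carried to $\Gamma_0$ by $\pi_0$. For $x\in D_\rc$ we put $\cB_x=\cA_x$ and $V_x=h_x^*=0$. We extend $\Psi$ to these sites by a pure product state and define $P_x$ accordingly. All operators now belong to the single algebra $\cB=\bigotimes_{x\in\Z^2}\cB_x$. We denote the GNS vector of $\Psi$ by $\Omega$.

For $\sharp\in\{\rv,\rh,\rc\}$, give each $x\in\Gamma_0$ the coupling $\eta_{\pi_0(x)}$ and each other site of $\Gamma_\sharp$ the coupling $\xi^*_0$. Through $\pi_\sharp$ this defines a Hamiltonian $H^\sharp=\sum_xh^\sharp_x$ on $\Gamma_\sharp$, to which (H) applies. We set $h_x^\sharp=0$ outside $\Gamma_\sharp$, and $h_x^0=h_x^*+\lambda V_x$. On a half-plane or quadrant where two of the lattices coincide, their identifications with $\Z^2$ differ by a translation. Consequently
\begin{equation}\label{eq:terms}
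\|h^\sharp_x-h^0_x\|=O(\rho_\sharp(x)^{-\infty}),\quad
\|h^\rc_x-h^\rv_x\|=O(\rho_\rh(x)^{-\infty}),\quad
\|h^\rc_x-h^\rh_x\|=O(\rho_\rv(x)^{-\infty}).
\end{equation}

We also need perturbations of $H^\rc$ along the walls, of the form
\begin{equation}\label{eq:wallpert}
H^\rc+\delta\sum_{x\in D_\rc}W_x,\qquad W_x\in\cA_{B(x,R)}\text{ invariant},\quad 0\le W_x\le2,\quad 0<\delta\le c_0e^{-R}.
\end{equation}
Since $\sup_R(1+R)^ke^{-R}<\infty$, the $\delta W_x$ are uniformly almost local with bounds independent of $R$. We fix $c_0$ so small that (H) applies to all Hamiltonians \eqref{eq:wallpert}.

A \emph{test system} is one of the Hamiltonians $H^\rv$, $H^\rh$ or \eqref{eq:wallpert}, written $H=\sum_xh_x$, together with a ground state $\varphi$ with spin gap $\Delta$. Its \emph{type} is $\sharp=\rv$, $\rh$ or $\rc$ respectively, and we abbreviate $\rho=\rho_\sharp$. Unless indicated otherwise, all constants below are the same for all test systems. In particular they do not depend on $R$.

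We extend $\varphi$ to $\cB$ by tensoring with $\psi'$, and with $\Psi$ on the sites outside $\Gamma_\sharp$. The extension is a ground state, and it is pure if $\varphi$ is. It satisfies \eqref{eq:gap} on $\cB_{\Gamma_\sharp}=\cA_{\Gamma_\sharp}\otimes\cA'$. To see the two inequalities, write $A=\sum_iA_i\otimes A_i'$ with linearly independent $A_i'$ which are orthogonal in the state of the added factor. By Lemma~\ref{lem:face},
\begin{equation}\label{eq:P}
\varphi(\cP(A))=\varphi(A)\qquad\text{for }A\in\cB_{\Gamma_\sharp}.
\end{equation}

\subsection{Estimates Relative to the Product State}

Let $\cE_X$ be the conditional expectation onto $\cB_X$ obtained by applying $\Psi$ outside $X$. Averaging over the unitary groups of the sites outside $X$, one at a time, gives
\begin{equation}\label{eq:osc}
\|A-\cE_X(A)\|\le2\sum_{y\notin X}\sup\{\|[A,B]\|:B\in\cB_y,\ \|B\|\le1\}.
\end{equation}
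The same holds for the original tensor product structure. By the bounds on $\alpha^{\pm1}$, uniform almost locality therefore has the same meaning in both structures.

For any state $\omega$ and any $Z\subset\Z^2$,
\begin{equation}\label{eq:vac}
|\omega(A)-\omega(\cE_{Z^c}(A))|\le3\|A\|\Big(\sum_{z\in Z}\omega(P_z)\Big)^{1/2}.
\end{equation}
Indeed, for finite $Z$ the projection $\Pi=\prod_{z\in Z}(1-P_z)$ satisfies $\Pi A\Pi=\cE_{Z^c}(A)\Pi$ and $1-\Pi\le\sum_{z \in Z} P_z$. Now use the Cauchy-Schwarz inequality, and take a limit if $Z$ is infinite. Choosing $Z=B(x,\rho(x)/2)$ shows that, for uniformly almost local $(A_x)$,
\begin{equation}\label{eq:close}
\omega(P_y)=O(\rho(y)^{-\infty})\ \text{ for all }y\quad\Longrightarrow\quad\omega(A_x)=\Psi(A_x)+O(\rho(x)^{-\infty}).
\end{equation}

Next, let $(A_x)$ be self-adjoint and uniformly almost local, with $A_x\Omega=0$. Put $A_{x,0}=\cE_{\{x\}}(A_x)$ and $A_{x,r}=(\cE_{B(x,r)}-\cE_{B(x,r-1)})(A_x)$. Each $A_{x,r}\in\cB_{B(x,r)}$ is self-adjoint and annihilates $\Omega$. Hence
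\begin{equation}\label{eq:quad}
A_x=\sum_{r\ge0}A_{x,r},\qquad\pm A_{x,r}\le b_r\sum_{y\in B(x,r)}P_y,\qquad b_r=O(r^{-\infty}).
\end{equation}

Finally, let $\varphi$ be a ground state of $\sum_xh_x$, let $\chi$ be any state, and let $\Lambda$ be finite. Write $\chi_\Lambda\otimes\varphi_{\Lambda^c}$ for the product of the restrictions to $\cB_\Lambda$ and $\cB_{\Lambda^c}$. This state equals $\sum_i\varphi(F_i^*\,\cdot\,F_i)$ for suitable $F_i\in\cB_\Lambda$ with $\sum_iF_i^*F_i=1$. Summing the ground state inequalities for the $F_i$ gives
\begin{equation}\label{eq:paste}
\sum_x\big(\chi_\Lambda\otimes\varphi_{\Lambda^c}-\varphi\big)(h_x)\ge0 .
\end{equation}

The next lemma rewrites a conserved quantity as a sum of terms which annihilate $\Omega$. For gapped states such decompositions are obtained by averaging over the time evolution; see \cite{Has,BBDF,KS22}. Here $H(\xi^*)$ may be gapless. We average instead over an auxiliary evolution which has zero Lieb-Robinson velocity in the sense of \cite{HSS}, so that no locality is lost.

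\begin{lemma}\label{lem:order}
Let $(g_x)_{x\in\Gamma_0}$ be a uniformly almost local self-adjoint family in $\cB_{\Gamma_0}$, with $\sum_x\Psi([g_x,A])=0$ for all almost local $A$. There are self-adjoint $k_{xy}\in\cB_{\Gamma_0}$, with $\|k_{xy}\|_{m,x}=O(|x-y|^{-\infty})$ for each $m$, such that
\[
\tilde g_x=g_x-\Psi(g_x)+\sum_y(k_{xy}-k_{yx})
\]
satisfies $\tilde g_x\Omega=0$. The family $(\tilde g_x)$ is uniformly almost local, and $\sum_x[\tilde g_x,A]=\sum_x[g_x,A]$ for almost local $A$.
\end{lemma}

\begin{proof}
Let $\sigma_t$ be the evolution generated by $N=\sum_yP_y$. It is $2\pi$-periodic and preserves every $\cB_X$. Put
\[
\bar g_x=\frac1{2\pi}\int_0^{2\pi}\sigma_t(g_x)\,dt,\qquad k_{xy}=\frac1{2\pi}\int_0^{2\pi}t\,\sigma_t\big(i[P_x,g_y]\big)\,dt .
\]
The bounds on $k_{xy}$ follow from the almost locality of $g_y$. Integration by parts gives $g_x-\bar g_x=\sum_yk_{yx}$, so
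\[
\tilde g_x=\bar g_x-\Psi(g_x)+\sum_yk_{xy}.
\]
The kernel of $N$ is spanned by $\Omega$. Hence $\bar g_x\Omega=\Psi(g_x)\Omega$. For local $B$,
\[
\sum_y\Psi(B[P_x,g_y])=\sum_y\Psi([BP_x,g_y])-\sum_y\Psi([B,g_y]P_x)=0 .
\]
So $\sum_y[P_x,g_y]$ annihilates $\Omega$, and therefore so does $\sum_yk_{xy}$. The last assertion follows from antisymmetry and absolute convergence.
\end{proof}

We apply the lemma to $h^*_x$ and call the result $\tilde h_x$. We also apply it to $S_x$, $x\in\Gamma_0$, which is allowed because $\psi$ is invariant. In this second case we then replace $\tilde g_x$ by $(\cG_3-\cG)(\tilde g_x)$, where $\cG_3$ is the average over rotations about the third axis. This leaves $S_x$ unchanged and preserves all conclusions of the lemma. Call the result $\tilde S_x$, and put $\tilde S_x=S_x$ for $x\in D_\rc$. Then
\begin{equation}\label{eq:Stilde}
\cG(\tilde S_x)=0,\qquad\cG_3(\tilde S_x)=\tilde S_x,\qquad\tilde S_x\Omega=0\ \text{ if }x\in\Gamma_0 ,
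\end{equation}
and $\sum_{x\in\Gamma_\sharp}[\tilde S_x,\cdot\,]$ generates the rotations of $\Gamma_\sharp$ about the third axis, for each of the four lattices.

\subsection{The State Away from the Walls}

\begin{proposition}\label{prop:bulk}
In every test system, $\varphi(P_z)=O(\rho(z)^{-\infty})$.
\end{proposition}

\begin{proof}
Put $n_y=\varphi(P_y)$. Fix $z$, and let $\Lambda=B(z,s)$ with $s\le\rho(z)/2$. By \eqref{eq:P} we have $\varphi(V_x)=n_x$ for $x\in\Lambda\cap\Gamma_0$. The remaining sites of $\Lambda$ lie outside $\Gamma_\sharp$, and there both sides vanish. Define
\[
\varphi'=\Psi_\Lambda\otimes\varphi_{\Lambda^c},\qquad\varphi''=\varphi_\Lambda\otimes\Psi_{\Lambda^c}.
\]
The state $\varphi$ is a ground state of $\sum_x(\tilde h_x+\lambda V_x+h_x-h^0_x)$, and $\Psi$ is a ground state of $\sum_x\tilde h_x$. Adding the two inequalities \eqref{eq:paste} gives
\begin{equation}\label{eq:swap}
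0\le\sum_x(\varphi'+\varphi''-\varphi-\Psi)(\tilde h_x)+\lambda\sum_x(\varphi'-\varphi)(V_x)+\sum_x(\varphi'-\varphi)(h_x-h_x^0).
\end{equation}
A term of the last sum is $O(\dist(x,\Lambda)^{-\infty})$ by almost locality, and $O(\rho(x)^{-\infty})$ by \eqref{eq:terms}. Since $\rho(x)+\dist(x,\Lambda)\ge\rho(z)/2$, that sum is $O(\rho(z)^{-\infty})$.

Expand $\tilde h_x$ and $V_x$ as in \eqref{eq:quad}. Call $(x,r)$ \emph{straddling} if $B(x,r)$ meets both $\Lambda$ and $\Lambda^c$. Only straddling pieces contribute to the first sum in \eqref{eq:swap}. In the second sum, only straddling pieces contribute to $(\varphi'-\varphi)(V_x)$ for $x\notin\Lambda$, and to $\varphi'(V_x)$ for $x\in\Lambda$. What remains of it is $-\lambda\sum_{x\in\Lambda}n_x$.

In each of the four states the expectation of $P_y$ is at most $n_y$. If $(x,r)$ straddles and $y\in B(x,r)$, then $\big||y-z|-s\big|\le2r$. Writing $m(s)=\sum_{y\in B(z,s)}n_y$, we obtain from \eqref{eq:quad}
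\[
\lambda\,m(s)\le\sum_yf\big(\big||y-z|-s\big|\big)\,n_y+O(\rho(z)^{-\infty}),\qquad f(t)=C\sum_{r\ge t/2}(2r+1)^2b_r .
\]
Note that $f(t)=O(t^{-\infty})$.

Let $1\le t\le\rho(z)/4$ be an integer, and sum this inequality over $t\le s\le2t$. The left side is then at least $\lambda t\,m(t)$. On the right, the sites of $B(z,3t)$ contribute at most $Cm(3t)$. The other sites contribute $O(t^{-\infty})$, because $n_y\le1$. Hence
\[
m(t)\le Ct^{-1}m(3t)+O(t^{-\infty}).
\]
Given $k$, and for $\rho(z)$ large, apply this $k$ times starting from $t=\lfloor3^{-k}\rho(z)/4\rfloor$. At the end use $m(3^kt)\le C\rho(z)^2$. This gives $n_z\le m(t)\le C_k\rho(z)^{2-k}$.
\end{proof}

\section{Crossing Domain Walls}\label{sec:walls}

The spin gap implies that a slow twist through the angle $2\pi$ hardly changes the ground state. We show that the twist around a large rectangle reduces to a product of local operators, one at each point where the rectangle crosses a wall. These operators serve as order parameters for the walls. Once they are pinned, the sign \eqref{eq:half} at the origin gives a contradiction.

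\subsection{The Twist}

We use a local form of the twist operator of \cite{LSM}, as in \cite{Tas}, with $\tilde S_x$ in place of $S_x$. Let $e_1=(0,1)$, $e_2=(0,-1)$, $e_3=(1,0)$ and $e_4=(-1,0)$. The $j$-th \emph{arm} is $\{ne_j:n\ge1\}$. The arms present in $\Gamma_\sharp$ are indexed by $J_\rv=\{1,2\}$, $J_\rh=\{3,4\}$ and $J_\rc=\{1,2,3,4\}$.

For positive integers $\ell$ and $\mathbf a=(a_1,\dots,a_4)$ put
\[
\Lambda_{\mathbf a}=[-a_4,a_3]\times[-a_2,a_1],\qquad\theta(x)=\max\{0,\,1-\dist(x,\Lambda_{\mathbf a})/\ell\},\qquad p_j=a_je_j .
\]
Let $\cR$ be the set of sites within distance $\ell$ of $\Lambda_{\mathbf a}$ which are not in its interior, and let $u(x)=\dist(x,\cR)$. If $x\notin\cR$, then $\theta$ is identically $0$ or identically $1$ on $B(x,u(x))$.

We call $\mathbf a$ \emph{admissible} for type $\rv$ if $2\min(a_3,a_4)\ge\max(a_1,a_2)$. For type $\rh$ the roles of the two pairs are exchanged, and for type $\rc$ both conditions are required. For admissible $\mathbf a$,
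\begin{equation}\label{eq:geom}
\dist(x,\cR\cap D_\sharp)\le5\big(\rho(x)+u(x)\big),\qquad|\cR\cap D_\sharp|\le4(\ell+1).
\end{equation}
To check the first bound, put $s=\rho(x)+u(x)$, and suppose for example that $\rho(x)=|x_1|$ and $D_\rv\subset D_\sharp$. A point $q\in\cR$ nearest to $x$ has $|q_1|\le s$. If $q_2\notin(-a_2,a_1)$, then $(0,q_2)\in\cR$ is within distance $s$ of $x$. Otherwise $\min(a_3,a_4)\le s$, so $a_1,a_2\le2s$ and $|x-p_1|\le5s$.

\begin{lemma}\label{lem:twist}
For every test system and admissible $\mathbf a$, the operator $Q=\sum_{x\in\Gamma_\sharp}\theta(x)\tilde S_x$ satisfies $\varphi(Q^2)\le C/(\Delta\ell)$.
\end{lemma}

\begin{proof}
We have $\cG(Q)=0$ and $\varphi([H,Q^2])=0$. So \eqref{eq:gap} gives
\[
\Delta\,\varphi(Q^2)\le\varphi(Q[H,Q])=\tfrac12\sum_z\varphi\big([Q,[h_z,Q]]\big).
\]
Both $h_z$ and $[h_z,\tilde S_y]$ are invariant under rotations about the third axis. We may therefore subtract the constant $\theta(z)$ in each copy of $Q$:
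\[
[Q,[h_z,Q]]=\sum_{x,y\in\Gamma_\sharp}\big(\theta(x)-\theta(z)\big)\big(\theta(y)-\theta(z)\big)\,[\tilde S_x,[h_z,\tilde S_y]] .
\]
The coefficient is at most $\ell^{-2}|x-z||y-z|$ in absolute value, and it vanishes unless $|x-z|\ge u(z)$. By almost locality, the double commutator has norm $O((|x-z|+|y-z|)^{-\infty})$. Its expectation is also bounded by $C\varphi(\tilde S_x^2)^{1/2}$. This is $O(\rho(x)^{-\infty})$ by Proposition~\ref{prop:bulk}, \eqref{eq:close} and \eqref{eq:Stilde}.

Since $\rho(z)\le\rho(x)+|x-z|$, the expectation of the $(x,y)$ term is
\[
\ell^{-2}\,O\big((|x-z|+|y-z|+\rho(z)+u(z))^{-\infty}\big).
\]
By \eqref{eq:geom}, the sum over $x,y,z$ is at most $C\ell^{-2}|\cR\cap D_\sharp|\le C'/\ell$.
\end{proof}

\subsection{Order Parameters for the Walls}

Put
\[
Q^0=\sum_{x\in\Gamma_0}\theta(x)\tilde S_x,\qquad U=e^{2\pi iQ^0},\qquad t_j=\exp\Big(2\pi i\sum_{n\ge1}\theta(ne_j)S_{ne_j}\Big).
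\]
Then $U\in\cB_{\Gamma_0}$ and $U\Omega=\Omega$. Sites with $\theta=1$ contribute only a sign to $t_j$. So $t_j$ is supported on the $j$-th arm within distance $\ell$ of $p_j$, and it depends on $\mathbf a$ only through $a_j$. These operators commute, and \eqref{eq:half} gives
\begin{equation}\label{eq:sign}
e^{2\pi iQ}=\mathfrak s_\sharp\,U\prod_{j\in J_\sharp}t_j,\qquad\mathfrak s_\rv=\mathfrak s_\rh=1,\quad\mathfrak s_\rc=-1 .
\end{equation}
The minus sign comes from the origin, which belongs only to $\Gamma_\rc$.

Let $w>\ell$ and $X_j=B(p_j,w)\cap\Gamma_0$. Let $U_a$ denote the operator $U$ for the square $\mathbf a=(a,a,a,a)$. Define
\[
M_j(a_j)=\cE_{X_j}(U_{a_j})\,t_j .
\]
This is a contraction in $\cB_{B(p_j,w)}$. It depends neither on the test system nor on the other three entries of $\mathbf a$. If $j\in J_\sharp$, it belongs to $\cB_{\Gamma_\sharp}$.

\begin{proposition}\label{prop:factor}
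For every $\zeta>0$ there are $\ell$, $w$ and $a_0>2w$ such that, for every test system and every admissible $\mathbf a$ with $\min_ja_j\ge a_0$,
\[
\Big|\varphi\Big(\prod_{j\in J_\sharp}M_j(a_j)\Big)-\mathfrak s_\sharp\Big|\le\zeta .
\]
\end{proposition}

\begin{proof}
We choose the three parameters in turn. Write $X=\bigcup_{j\in J_\sharp}X_j$ and $t_\sharp=\prod_{j\in J_\sharp}t_j$.

\emph{Choice of $\ell$.} We have $|\varphi(e^{2\pi iQ})-1|\le2\pi\varphi(Q^2)^{1/2}$. By Lemma~\ref{lem:twist} and \eqref{eq:sign}, we can fix $\ell$ so that $|\varphi(Ut_\sharp)-\mathfrak s_\sharp|\le\zeta/3$.

\emph{Choice of $w$.} Let $y\in\Gamma_0\setminus\cR$ and $B\in\cB_y$ with $\|B\|\le1$. Let $B(t)$ be the rotation of $B$ about the third axis through the angle $\theta(y)t$. Since $\theta(y)\in\{0,1\}$, we have $B(2\pi)=B$. Moreover
\[
\Big\|\frac d{dt}\,e^{-itQ^0}B(t)e^{itQ^0}\Big\|\le\sum_{x\in\Gamma_0}|\theta(y)-\theta(x)|\,\|[\tilde S_x,B(t)]\|=O(u(y)^{-\infty}).
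\]
Hence $\|[U,B]\|=O(u(y)^{-\infty})$. For $y\in\cR$ this bound is trivial.

Split $\Gamma_0\setminus X$ into the set $Y$ where $u>\rho$ and the set $Z$ where $u\le\rho$. By \eqref{eq:geom}, $u$ on $Y$ and $\rho$ on $Z$ are at least one tenth of the distance to $\cR\cap D_\sharp$. On $Y\cup Z$ that distance is at least $w-\ell$. So \eqref{eq:osc} and Proposition~\ref{prop:bulk} give
\[
\|U-\cE_{X\cup Z}(U)\|+\sum_{z\in Z}\varphi(P_z)\le\ell\cdot O\big((w-\ell)^{-\infty}\big),
\]
uniformly in $\mathbf a$. Apply \eqref{eq:vac} to $A=\cE_{X\cup Z}(U)t_\sharp$, for which $\cE_{Z^c}(A)=\cE_X(U)t_\sharp$. We can thus fix $w$ so that $|\varphi(Ut_\sharp)-\varphi(\cE_X(U)t_\sharp)|\le\zeta/3$.

\emph{Choice of $a_0$.} Let $A_j,A_j'\in\cB_{X_j}$ have norm at most one, and put $A=\prod_jA_j$ and $A'=\prod_jA_j'$. Since $U\Omega=\Omega$,
\[
\Psi(A'\cE_X(U)A)=\Psi(A'UA)=\Psi\Big(A'\prod_jUA_jU^*\Big).
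\]
By the Lieb-Robinson bound for $Q^0$, the operators $UA_jU^*$ are almost local around $p_j$, uniformly in $\mathbf a$. The points $p_j$ are at least $a_0$ apart and $\Psi$ is a product state. So the right side equals $\prod_j\Psi(A_j'UA_jU^*)+o(1)$ as $a_0\to\infty$, uniformly in $\mathbf a$.

On $B(p_j,a_0)$ the function $\theta$ agrees with the one defining $U_{a_j}$. Duhamel's formula and the same Lieb-Robinson bound give $\|UA_jU^*-U_{a_j}A_jU_{a_j}^*\|=o(1)$. Therefore
\[
\Psi(A'\cE_X(U)A)=\prod_j\Psi\big(A_j'\,\cE_{X_j}(U_{a_j})\,A_j\big)+o(1).
\]
As $A$ and $A'$ vary, these expressions give all matrix elements of $\cE_X(U)$ and of $\prod_j\cE_{X_j}(U_{a_j})$. The dimension of $\cB_X$ is bounded in terms of $w$. Hence these two operators differ in norm by at most $\zeta/3$ when $a_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det} in Two Dimensions}\label{sec:proof}

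Take $\zeta=10^{-3}$, and fix $\ell,w,a_0$ as in Proposition~\ref{prop:factor}.

\medskip
\emph{A single wall.} By (H) and Lemma~\ref{lem:face}, $H^\rv$ and $H^\rh$ have pure ground states $\varphi_\rv$ and $\varphi_\rh$ with spin gap $\Delta$. For $a,b\ge a_0$ choose $a_1=a$, $a_2=b$ and $a_3=a_4=\max(a,b)$. This is admissible for type $\rv$, so
\begin{equation}\label{eq:pair}
|\varphi_\rv(M_1(a)M_2(b))-1|\le\zeta .
\end{equation}
In a pure state, the truncated correlation of a fixed observable with uniformly bounded observables whose supports recede to infinity tends to zero \cite[Theorem 2.6.10]{BR}. Letting $b\to\infty$ in \eqref{eq:pair} gives $|\varphi_\rv(M_1(a))|\ge1-\zeta$. The same argument applies to the other three arms.

Let $z_j(a)$ be the phase of $\varphi_\rv(M_j(a))$ for $j=1,2$, and of $\varphi_\rh(M_j(a))$ for $j=3,4$. Put
\[
K_j(a)=1-\operatorname{Re}\big(\overline{z_j(a)}\,M_j(a)\big).
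\]
Then $0\le K_j(a)\le2$, and its expectation in $\varphi_\rv$, respectively $\varphi_\rh$, is at most $\zeta$. Since $M_j$ is a contraction, $(M_j-z_j)^*(M_j-z_j)\le2K_j$. By telescoping, for every state $\omega$ and every set $J$ of arms,
\begin{equation}\label{eq:tele}
\Big|\omega\Big(\prod_{j\in J}M_j(a_j)\Big)-\prod_{j\in J}z_j(a_j)\Big|\le\sum_{j\in J}\big(2\,\omega(K_j(a_j))\big)^{1/2}.
\end{equation}
Combine this with \eqref{eq:pair} and its horizontal analogue. We find, for all $a_1,\dots,a_4\ge a_0$,
\begin{equation}\label{eq:phases}
\Big|\prod_{j=1}^4z_j(a_j)-1\Big|\le2\zeta+4\sqrt{2\zeta}.
\end{equation}

\medskip
\emph{Pinning the four arms.} For $a\ge a_0$ put
\[
W_{ae_j}=E_{B(ae_j,R)}\big(\cP(K_j(a))\big),
\]
and let $W_x=0$ at the other sites of $D_\rc$. The $\cP(K_j(a))$ are uniformly almost local. So we can fix $R$ with $\|W_{ae_j}-\cP(K_j(a))\|\le\zeta$ for all $j$ and $a$. Fix $\delta$ as in \eqref{eq:wallpert}. By (H), the Hamiltonian \eqref{eq:wallpert} has a ground state $\varphi$ with spin gap $\Delta$. We claim that, for all large $L$ and each $j$,
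\begin{equation}\label{eq:claim}
\varphi(K_j(a_j))\le4\zeta\quad\text{for some }a_j\in[L,2L].
\end{equation}

We prove this for $j=1$; the other arms are treated in the same way. Let $\Lambda=[-L,L]\times[L,2L]$, with boundary $\partial\Lambda$, and put
\[
\chi=(\varphi_\rv)_\Lambda\otimes\varphi_{\Lambda^c},\qquad\chi'=\varphi_\Lambda\otimes(\varphi_\rv)_{\Lambda^c}.
\]
Adding the inequalities \eqref{eq:paste} for $\varphi$ and for $\varphi_\rv$ gives
\begin{equation}\label{eq:swap2}
0\le\sum_x(\chi+\chi'-\varphi-\varphi_\rv)(h^\rv_x)+\sum_x(\chi-\varphi)(h_x^\rc-h_x^\rv)+\delta\sum_{x\in D_\rc}(\chi-\varphi)(W_x).
\end{equation}

The functional in the first sum vanishes on $\cB_\Lambda$ and on $\cB_{\Lambda^c}$. So the $x$-th term is $O(\dist(x,\partial\Lambda)^{-\infty})$. By Proposition~\ref{prop:bulk}, all four states satisfy the hypothesis of \eqref{eq:close} with $\rho=\rho_\rc$. So the term is also $O(\rho_\rc(x)^{-\infty})$. The boundary of $\Lambda$ meets the axes only at $Le_1$ and $2Le_1$, and
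\begin{equation}\label{eq:geom2}
\dist\big(x,\{Le_1,2Le_1\}\big)\le2\big(\dist(x,\partial\Lambda)+\rho_\rc(x)\big).
\end{equation}
Hence the first sum is bounded uniformly in $L$.

A term of the second sum is $O(\rho_\rh(x)^{-\infty})$ by \eqref{eq:terms}, and it is also $O(\dist(x,\Lambda)^{-\infty})$. These two distances add up to at least $L$. So the second sum is bounded uniformly in $L$ too.

In the third sum, $\chi(W_x)$ equals $\varphi_\rv(W_x)$ for $x\in\Lambda$ and $\varphi(W_x)$ for $x\notin\Lambda$, up to errors $O(\dist(x,\partial\Lambda)^{-\infty})$ whose constants may depend on $R$. By \eqref{eq:geom2}, the total error is bounded uniformly in $L$. By \eqref{eq:P}, $\varphi_\rv(W_{ae_1})\le2\zeta$. Thus \eqref{eq:swap2} yields
\[
\sum_{a=L}^{2L}\varphi(W_{ae_1})\le2\zeta(L+1)+C_R/\delta ,
\]
with $C_R$ independent of $L$. For large $L$, some term on the left is at most $3\zeta$. Another use of \eqref{eq:P} gives \eqref{eq:claim}.

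\medskip
\emph{The contradiction.} Choose $a_1,\dots,a_4\in[L,2L]$ as in \eqref{eq:claim}, with a common $L\ge a_0$. By \eqref{eq:tele} and \eqref{eq:phases},
\[
\Big|\varphi\Big(\prod_{j=1}^4M_j(a_j)\Big)-1\Big|\le2\zeta+12\sqrt{2\zeta}<1 .
\]
But $\mathbf a$ is admissible for type $\rc$. By Proposition~\ref{prop:factor}, the same expectation is within $\zeta$ of $-1$. Hence (H) is false. \qed

\subsection{The One-Dimensional Case}\label{sec:1d}

For $d=1$ we keep only the vertical axis in the argument above. There is no bulk and no auxiliary system, so $\cB_x=\cA_x$ and $\tilde S_x=S_x$. Assume (H). Let $H^\rv$ be $H(\xi^*)$ carried to $\Z\setminus\{0\}$. Let $H^\rc$ be the Hamiltonian on $\Z$ with the same couplings and with $\xi_0^*$ at the origin. Their terms differ by $O(|x|^{-\infty})$.

Define $\theta$ from the interval $[-a_2,a_1]$. Now $|\cR|=2(\ell+1)$, so the proof of Lemma~\ref{lem:twist}, with $\rho\equiv0$, gives $\varphi(Q^2)\le C/(\Delta\ell)$. We have $e^{2\pi iQ}=t_1t_2$ on $\Z\setminus\{0\}$ and $e^{2\pi iQ}=-t_1t_2$ on $\Z$. Thus Proposition~\ref{prop:factor} holds with $M_j=t_j$. Section~\ref{sec:proof} now applies with two arms and with $\Lambda=[L,2L]$. The first two sums in \eqref{eq:swap2} are bounded because $\partial\Lambda$ has two points and $\sum_x\|h_x^\rc-h_x^\rv\|<\infty$. This completes the proof of Theorem~\ref{thm:det}. \qed

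\section{Concluding Remarks}\label{sec:conc}

\subsection{Comparison with work on average anomalies}

Ma and Wang \cite{MW} consider ensembles whose ground states are short-range entangled and break neither the exact nor the average symmetries. They argue that no such ensemble exists when each unit cell carries a projective representation. Yi and Wang \cite{YW} treat chains with $\Z_2\times\Z_2$ symmetry. They assume that the ground states lie in one gapped phase, apart from rare regions of exponentially small probability, and deduce long-range order. Both works cover smaller symmetry groups than ours, so our results do not contain theirs.

Their hypotheses, however, do not follow from a spin gap. A spin gap is compatible with gapless singlets, with competing valence-bond patterns, and with discontinuous dependence of the ground state on the couplings. Theorem~\ref{thm:main} allows all three. The idea that adding a site detects the Lieb-Schultz-Mattis anomaly is well known for clean systems; see \cite{CS}. What Sections~\ref{sec:bulk} and \ref{sec:walls} add is the energy comparison which forces the resulting defect into the ground state.

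\subsection{Other models and open questions}

Of the group $SU(2)$, the proof uses only the rotations about one axis and the property $\cG(S_x)=0$. It therefore applies to the symmetry group of the XXZ model, if $\cG$ denotes the average over that group. The polynomial weight in the norm of $\cV$ is needed only to accommodate the tails of $V_x$. If $\alpha$ is a finite-depth circuit, then $V_x$ has bounded range, and any faster growing weight may be used. We do not expect that invertibility can be dropped in two dimensions, since gapped spin liquids should survive weak disorder \cite{KNS}; compare \cite{BHM}.

Three questions remain open. First, our argument relies on rare regions and gives no rate. In particular it does not prove the slow decay of averaged correlations predicted in \cite{KNS,PSMW}. Second, for disorder of one fixed range we only have Corollary~\ref{cor:range}. To close the gap completely with nearest-neighbor disorder, one would have to show that such disorder couples to the wall order parameters. Third, in three dimensions the walls are two-dimensional and may themselves be topologically ordered. They then have no local order parameter, and Section~\ref{sec:walls} does not apply.

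\begin{thebibliography}{99}

\bibitem{AKLT} I.~Affleck, T.~Kennedy, E.~H.~Lieb and H.~Tasaki, \emph{Valence bond ground states in isotropic quantum antiferromagnets}, Commun. Math. Phys. \textbf{115} (1988), 477--528.

\bibitem{AL} I.~Affleck and E.~H.~Lieb, \emph{A proof of part of Haldane's conjecture on spin chains}, Lett. Math. Phys. \textbf{12} (1986), 57--69.

\bibitem{AGoL} M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz, \emph{Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. \textbf{103} (2001), 601--618.

\bibitem{AGrL} M.~Aizenman, R.~L.~Greenblatt and J.~L.~Lebowitz, \emph{Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems}, J. Math. Phys. \textbf{53} (2012), 023301.

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, \emph{A many-body index for quantum charge transport}, Commun. Math. Phys. \textbf{375} (2020), 1249--1272.

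\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, Vols.~1 and 2, 2nd ed., Springer, 1987 and 1997.

\bibitem{BHM} S.~Bravyi, M.~B.~Hastings and S.~Michalakis, \emph{Topological quantum order: stability under local perturbations}, J. Math. Phys. \textbf{51} (2010), 093512.

\bibitem{CS} M.~Cheng and N.~Seiberg, \emph{Lieb-Schultz-Mattis, Luttinger, and 't Hooft -- anomaly matching in lattice systems}, SciPost Phys. \textbf{15} (2023), 051.

\bibitem{HSS} E.~Hamza, R.~Sims and G.~Stolz, \emph{Dynamical localization in disordered quantum spin systems}, Commun. Math. Phys. \textbf{315} (2012), 215--239.

\bibitem{Has} M.~B.~Hastings, \emph{Lieb-Schultz-Mattis in higher dimensions}, Phys. Rev. B \textbf{69} (2004), 104431.

\bibitem{KS20} A.~Kapustin and N.~Sopenko, \emph{Hall conductance and the statistics of flux insertions in gapped interacting lattice systems}, J. Math. Phys. \textbf{61} (2020), 101901.

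\bibitem{KS22} A.~Kapustin and N.~Sopenko, \emph{Local Noether theorem for quantum lattice systems and topological invariants of gapped states}, J. Math. Phys. \textbf{63} (2022), 091903.

\bibitem{KNS} I.~Kimchi, A.~Nahum and T.~Senthil, \emph{Valence bonds in random quantum magnets: theory and application to YbMgGaO$_4$}, Phys. Rev. X \textbf{8} (2018), 031028.

\bibitem{LS} M.~Levin and T.~Senthil, \emph{Deconfined quantum criticality and N\'eel order via dimer disorder}, Phys. Rev. B \textbf{70} (2004), 220403.

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Phys. \textbf{16} (1961), 407--466.

\bibitem{MW} R.~Ma and C.~Wang, \emph{Average symmetry-protected topological phases}, Phys. Rev. X \textbf{13} (2023), 031016.

\bibitem{NS} B.~Nachtergaele and R.~Sims, \emph{A multi-dimensional Lieb-Schultz-Mattis theorem}, Commun. Math. Phys. \textbf{276} (2007), 437--472.

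\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Quasi-locality bounds for quantum lattice systems. I}, J. Math. Phys. \textbf{60} (2019), 061101.

\bibitem{Osh} M.~Oshikawa, \emph{Commensurability, excitation gap, and topology in quantum many-particle systems on a periodic lattice}, Phys. Rev. Lett. \textbf{84} (2000), 1535--1538.

\bibitem{PSMW} Y.~Panahi, S.~Sahu, N.~Manjunath and C.~Wang, \emph{Quantum criticality at strong randomness: a lesson from anomaly}, arXiv:2602.02648.

\bibitem{Tas} H.~Tasaki, \emph{Lieb-Schultz-Mattis theorem with a local twist for general one-dimensional quantum systems}, J. Stat. Phys. \textbf{170} (2018), 653--671.

\bibitem{YW} J.~Yi and C.~Wang, \emph{Order-disorder trade-off in dirty quantum systems}, arXiv:2605.28949.

\bibitem{ZC} L.~Zou and M.~Cheng, \emph{Lieb-Schultz-Mattis anomalies and anomaly matching}, arXiv:2604.00347.

\end{thebibliography}

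\end{document}
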